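# Conduction inside the gap of a 1D Mott-Hubbard wire: the current at any voltage and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current $I$ through a long half-filled wire between two Fermi liquid reservoirs is found at arbitrary voltage $V$ and temperature $T$, for every rational value $0<g<1$ of the interaction constant. The Umklapp scattering is switched on smoothly and opens a gap $2m$. The hydrodynamic equations of this problem are solved exactly, and the current is expressed through one equilibrium pseudoenergy of the sine-Gordon model. For $g\ge1/3$ the solution carries no current at $T=0$ and $V<2m$. For stronger repulsion a conducting state can coexist with the insulating one inside the gap. This is shown for $g=1/4,1/5,\dots$ and for all $g\le1/10$. As $g\to0$ the conducting state survives down to $V_r=\pi\sqrt g\,m$, and $I/V$ approaches $2e^2/h$ for $V\gg V_r$. The threshold exponents and the activated linear conductance are also obtained.

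## I. Introduction

A clean one-channel wire attached to Fermi liquid reservoirs has the conductance $2e^2/h$ whatever its forward scattering constant $g$ [1]. A periodic potential changes this at half-filling, where Umklapp scattering opens a Mott-Hubbard gap $2m$. Below we put $e=\hbar=1$, so that the ballistic current is $V/\pi$.

Ponomarenko [2], drawing on his work with Nagaosa [3], treated a wire of length $L$ beyond perturbation theory at the free fermion value $g=1/2$. He obtained the current in two limits: $T\gg m,T_L$ and $T,V\ll T_L$, where $T_L=v/L$ and $v$ is the charge velocity. He concluded that a large gap blocks transport at all subgap energies, apart from an exponentially narrow resonance at zero energy. The low energy analysis has been extended to other commensurate fillings [4]. The linear conductance of a smoothly connected wire was calculated to first order in the deviation of the constant of the leads from $1/2$ [5]. The nonlinear current of short Hubbard chains was studied numerically [6]. We know of no solution that covers all $V$ and $T$ at general $g$.

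Here we give such a solution for a long wire with a smooth gap profile. Section II formulates the model. Section III derives the current, Eq. (7), and the linear conductance. Section IV analyzes zero temperature. There the suppression of the subgap current is recovered for $g\ge1/3$, but it fails at strong repulsion: the same wire then also has an almost ballistic state over nearly the whole gap.

Several ideas are borrowed. The reservoir boundary condition is that of Egger and Grabert. Egger *et al.* found that the feedback it contains makes the current through a single impurity bistable [7]. The use of equilibrium Bethe ansatz functions to find a nonlinear current goes back to Fendley, Ludwig and Saleur [8]. We use generalized hydrodynamics (GHD) [9] with force terms [10], in the form developed for the sine-Gordon model in [11,12], where the charge Drude weight is known to depend discontinuously on the coupling [12]. The cancellation between the last two Bethe strings was exploited by Collura, De Luca and Viti for the XXZ domain wall [13]. Hübner described stationary GHD flow past a barrier by an effective Hamiltonian [14].

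Our physical inputs are the thermodynamic Bethe ansatz and Euler-scale GHD, and "exact" means exact within them. Tunneling through the gap, including the narrow resonance of [2], vanishes in this limit. We construct a family of stationary states, but do not prove that no other stationary state exists.

## II. Model

At half-filling the charge field $\Phi$, equal to $\sqrt2\phi_c$ of [2], has the Lagrangian density

$$
{\cal L}=\frac1{16\pi g(x)}\Big[\frac{(\partial_t\Phi)^2}{v(x)}-v(x)(\partial_x\Phi)^2\Big]+U(x)\cos\Phi . \tag{1}
$$

The charge density is $\rho_c=\partial_x\Phi/2\pi$. In the wire $g(x)=g$ and we set $v=1$. The Umklapp amplitude defines a local soliton mass $M(x)\propto U(x)^{1/(2-2g)}$ [15]. Over a length $L$ this mass rises from zero to a single maximum $M(0)=m$ and returns to zero. Further out, $g(x)$ changes smoothly to $1$ over a length $L_c$. We take $L$ and $L_c$ to infinity at fixed $m,V,T$, and write

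$$
g=P/N\quad\text{in lowest terms},\qquad \xi=\frac g{1-g},\qquad f(\epsilon)=\frac1{1+e^{\epsilon/T}} .
$$

*1. Contacts* - Where $U=0$, the time-averaged equation of motion makes $\bar\mu=\pi v\rho_c/2g(x)$ independent of $x$. The right and left movers have the chemical potentials $\bar\mu\pm\pi I/2g(x)$. The reservoirs fix the incoming ones at $\pm V/2$ in the regions where $g(x)=1$. Hence the movers that enter the gapped region have the potentials $\pm W$, with [7]

$$
V=2W-\pi I/\xi . \tag{2}
$$

Waves with frequencies $\gg v/L_c$ cross the contacts without reflection. The incoming movers are therefore thermal at the temperature $T$. We take $W\ge0$.

*2. Quasiparticles* - A local state of the wire is specified by the occupation numbers $n_j(\theta)$ of solitons, breathers and magnons with rapidity $\theta$ [12]. Their masses $M_j$ are proportional to $M$, and vanish for magnons. The densities of states $\rho_j>0$ and the velocities $v_j$ obey

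$$
\begin{aligned}
\sigma_j\rho_j&=\frac{M_j}{2\pi}\cosh\theta+\sum_kK_{jk}*(n_k\rho_k),\\
\sigma_j\rho_jv_j&=\frac{M_j}{2\pi}\sinh\theta+\sum_kK_{jk}*(n_k\rho_kv_k).
\end{aligned} \tag{3}
$$

Here $\sigma_j=\pm1$, the star denotes convolution, and the even kernels $K_{jk}=K_{kj}$ depend only on $g$. With the charges $q_j$, the current is $I=\sum_jq_j\int n_j\rho_jv_j\,d\theta$. In equilibrium at the chemical potential $W$ one has $n_j=f(\epsilon_j)$, where

$$
\epsilon_j=M_j\cosh\theta-q_jW-T\sum_k\sigma_kK_{jk}*\ln\big(1+e^{-\epsilon_k/T}\big). \tag{4}
$$

When the kernels do not depend on $x$, the rate $\dot\theta$ is the ratio of the dressed force to the dressed derivative of the momentum [10]. The bare force $-\partial_xM_j\cosh\theta$ is $-M'/M$ times the bare derivative $M_j\cosh\theta$, and dressing is linear. So the stationary GHD equation for every species is

$$
v_j\,\partial_xn_j-\frac{M'(x)}{M(x)}\,\partial_\theta n_j=0 . \tag{5}
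$$

It is nonlinear, because the $v_j$ depend on all the $n_k$ through (3).

*3. Free fermion point* - The case $g=1/2$ shows what to expect. The kernels vanish, and a soliton or antisoliton passes if its energy $h$ exceeds $m$. Thus $\pi I=\int_m^\infty[f(h-W)-f(h+W)]\,dh$. Eliminating $W$ with (2) gives

$$
\sinh\frac{\pi I}{2T}=e^{-m/T}\sinh\frac V{2T}. \tag{6}
$$

For $T\gg m$ this becomes $I=V/\pi-(2m/\pi)\tanh(V/2T)$. That is the high temperature law of [2], with the integrated reflection coefficient equal to $2$, as it should be for a smooth barrier.

## III. Long wire: the current at any temperature

At general $g$ the result is

$$
I=\frac P\pi\int_{h_{\min}}^{h_\infty}dh\,\big[f(h-PW)-f(h+PW)\big]. \tag{7}
$$

The function $h(\theta)$ is a pseudoenergy of the *equilibrium* system (4), defined below and taken at $M=m$. Its minimum is $h_{\min}$, and its limit at $|\theta|\to\infty$ is $h_\infty$. Equations (2) and (7) give $I(V,T)$ with $W$ as a parameter. The shape of $M(x)$ drops out.

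The physical reason is that the two incoming states are charge conjugates of each other. They differ in a degree of freedom which carries charge but does not affect the densities of states or the velocities. This degree of freedom is transported passively through a background that stays in equilibrium.

To make this precise we need a distinguished pair of species, labeled $\pm$, with the following known properties.

(a) For $P=1$ the scattering is reflectionless. The pair consists of the soliton and the antisoliton, with $q_\pm=\pm1$, $\sigma_\pm=1$, equal masses and $K_{j+}=K_{j-}$. We define $h$ by $\epsilon_\pm=h\mp W$.

(b) For $P\ge2$ the pair consists of the last two magnon strings. Their lengths satisfy $\ell_++\ell_-=P$. They have $q_\pm=-2\ell_\pm$, $\sigma_\pm=\pm1$ and $K_{j-}=-K_{j+}$ [12,13]. We define $h$ by $\epsilon_\pm=PW\pm h$. Their kernel with the soliton $s$ is the XXZ kernel of [13] at the rapidity $\theta/\xi$, namely $K_{+s}=w/P$ with

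$$
w(\theta)=\frac P{\pi\xi}\,\frac{\sin(\pi/P)}{\cosh(2\theta/\xi)+\cos(\pi/P)},\qquad\int w\,d\theta=1 . \tag{8}
$$

For $P=1$ we let $w$ be the delta function, which is the limit of (8).

(c) The function $h$ and all the $\epsilon_j$ outside the pair are even in $W$. For $P=1$ this is evident from (4). For $P\ge2$ it follows from the decoupled form of (4), Eq. (2.29) and Table 2.2 of [12].

The function $h$ is even in $\theta$. Its limit $h_\infty$ is independent of $M$, and is infinite for $P=1$.

We now construct the solution of (5). Start from local equilibrium, $n_j=f(\epsilon_j(\theta;M(x)))$, with the same potential $+W$ everywhere. Differentiating (4) and comparing with (3) gives

$$
2\pi\sigma_j\rho_j=M\partial_M\epsilon_j,\qquad 2\pi\sigma_j\rho_jv_j=\partial_\theta\epsilon_j . \tag{9}
$$

Hence each $\epsilon_j$ is constant along the characteristics of (5), and this state is stationary. It carries no current, since $v_j$ is odd in $\theta$. By (a), (b) and (9), the two members of the pair have a common density $\rho_*=M\partial_Mh/2\pi$ and a common flux $\rho_*v_*=\partial_\theta h/2\pi$.

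Next change the occupations of the pair by a function $\delta(x,\theta)$:

$$
n_\pm\to n_\pm\mp\delta\quad(P=1),\qquad n_\pm\to n_\pm+\delta\quad(P\ge2).
$$

By (a) and (b), $\delta$ cancels from the right-hand sides of (3). All the $\rho_j$ and $v_j$ therefore keep their equilibrium values, however large $\delta$ is. So (5) holds whenever $\delta$ is constant along the level lines of $h(\theta;M(x))$. The current becomes $I=-2P\int\delta\,\rho_*v_*\,d\theta$.

Choose

$$
\delta=f(h-PW)-f(h+PW)
$$

on the level lines that come from the right reservoir, and $\delta=0$ on all the others. This value turns the equilibrium $n_\pm$ at $+W$ into those at $-W$. By (c) the other occupations are the same for both signs. Thus the incoming movers have the potential $+W$ on the left and $-W$ on the right, as required.

It remains to find which lines cross the wire. Since $\rho_*>0$, $h$ increases with $M$, so on each side of the maximum the values of $h$ and $\theta$ determine $x$. By (5), $\theta$ increases with time for $x>0$ and decreases for $x<0$.

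A line from the right starts at $\theta=-\infty$. If its level is below $h_{\min}$, it never reaches $M=m$ and is reflected. Otherwise it reaches $x=0$ at the smallest $\theta$ for which $h(\theta;m)$ equals that level. After that $\theta$ decreases, so the line cannot return to $x=0$. Each level between $h_{\min}$ and $h_\infty$ thus crosses once from right to left, with the flux $|dh|/2\pi$. This gives (7).

At small $W$, Eqs. (2) and (7) yield the linear conductance at any temperature:

$$
\frac1{\pi G}=\frac1{P^2[f(h_{\min})-f(h_\infty)]}-\frac{1-g}g , \tag{10}
$$

where $h$ is taken at $W=0$.

*1. High temperatures* $T\gg m$ - Here $h_{\min}$ tends to the plateau value of $h$, which provides a check. For $P=1$ the plateau has $f=1/N$. For $1/g=n+1/P$ with $n$ an integer and $P\ge2$, Eqs. (2.32) and (2.35) of [12] give

$$
f(h_{\min})-f(h_\infty)=\frac1P-\frac1{P+1/n}=\frac g{P^2}.
$$

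In both cases (10) returns the ballistic value $G=1/\pi$.

*2. Low temperatures* $T\to0$ - The solitons are dilute. For $P=1$, $h_{\min}\to m$. For $P\ge2$ the soliton occupation is $n_s\simeq2e^{-m\cosh\theta/T}$, and the magnons are in the infinite temperature XXZ state. In that state $f(h_\infty)[1-f(h_\infty)]=\ell_+\ell_-/P^2$, and dressing multiplies $K_{+s}$ by $P/2\ell_+\ell_-$ [13]. Linearizing (4) gives $h_\infty-h=T\,(w*n_s)/2\ell_+\ell_-$. For every $P$, therefore,

$$
G\simeq\frac1\pi\int d\theta\,w(\theta)\,e^{-m\cosh\theta/T}. \tag{11}
$$

The activation energy is $m$, as in [5], rather than the $2m$ anticipated in [2]. The prefactor is $1/\pi$ for $P=1$, but $w(0)\sqrt{2T/\pi m}$ for $P\ge2$.

## IV. Zero temperature: conduction inside the gap

At $T=0$ the wire is empty at $x=0$ for $W\le m$. This is the insulating state, with $I=0$ and $V=2W\le2m$. For $W>m$ it conducts. Let $V_r$ be the infimum of $V$ over the conducting states. We show the following.

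- For $g\ge1/3$, $V_r=2m$.
- For $g=1/N$ with $N\ge4$, $V_r<2m$.
- For every $g\le1/10$, $V_r<5.7\sqrt g\,m<2m$.
- As $g\to0$, uniformly in $P$ and at fixed $V/V_r$,

$$
V_r\simeq\pi\sqrt g\,m,\qquad I\simeq\frac{V\pm\sqrt{V^2-V_r^2}}{2\pi}. \tag{12}
$$

The function $V(W)$ is continuous, equals $2m$ at $W=m$, and grows without bound. So whenever $V_r<2m$, each voltage between $V_r$ and $2m$ supports at least two conducting states besides the insulating one.

The mechanism is contained in (2). Solitons pass when the internal bias $2W$ exceeds the gap, and a current raises $2W$ above $V$. In the ballistic limit $2W=V/g$. At strong repulsion a current that is already flowing can therefore sustain itself at $V\ll2m$.

The ground state at $W>0$ contains only solitons. Their dressed energy obeys [15]

$$
\epsilon=m\cosh\theta-W-K*u,\qquad u=\max(-\epsilon,0), \tag{13}
$$

where the Fourier transform of the kernel is

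$$
\hat K(k)=\frac{\sinh[\pi(\xi-1)k/2]}{2\sinh(\pi\xi k/2)\cosh(\pi k/2)} .
$$

For $P=1$ we have $h=W+\epsilon$, and the integrand of (7) equals $1$ on the Fermi sea and $0$ outside it. For $P\ge2$ the magnons are absent, so $\epsilon_\pm>0$ and the integrand is $1$ throughout. Equation (4) then gives $h_\infty-h=(w*u)/P$. In both cases $\pi I$ is the maximum of $w*u$. Both $w$ and $u$ are even and decrease with $|\theta|$, so the maximum is at zero:

$$
I=\frac1\pi\int d\theta\,w(\theta)\,u(\theta). \tag{14}
$$

We verify this property of $u$. For $g>1/2$, $\hat K$ is the product of the transforms of $1/(2\pi\cosh\theta)$ and of a positive multiple of $1/[\cosh(2\theta/\xi)-\cos(\pi/\xi)]$. Hence $K$ is positive, even and decreasing in $|\theta|$, with $\int K=1-1/2g<1$. The iteration of (13) converges and preserves the property. The case $g=1/2$ is trivial.

For $g<1/2$ put $b=2(1-g)>1$. Then $(1-\hat K)^{-1}=1-\hat R$, where

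$$
R(\theta)=\frac b{2\pi}\,\frac{\sin2\pi g}{\cosh b\theta-\cos2\pi g}>0,\qquad\int R=1-2g,\qquad R*e^{\pm\theta}=e^{\pm\theta}.
$$

Apply $1-R$ to (13), and set $c=2gW$ and $D=\epsilon+c$. With $(x)_+=\max(x,0)$ we obtain

$$
D={\cal F}_c[D]\equiv R*(D-c)_+ . \tag{15}
$$

On functions at a bounded distance from $m\cosh\theta$, the map ${\cal F}_c$ preserves order and is a contraction in the supremum norm. Therefore ${\cal F}_c[X]\ge X$ implies $D\ge X$, and ${\cal F}_c[X]\le X$ implies $D\le X$. The map also preserves evenness and convexity, so $\epsilon$ is even and convex. This proves the required property of $u$.

For $g<1/2$, Eqs. (2) and (14) can now be written as

$$
\pi I=2gW-Q,\qquad V=2gW+Q/\xi,\qquad Q=\int d\theta\,w\min(D,c). \tag{16}
$$

*1. The threshold* - For $g\ge1/2$, Eq. (13) gives $u(0)\le W-m+(1-1/2g)u(0)$, that is, $u(0)\le2g(W-m)$. For $g<1/2$ the function $X=m\cosh\theta-W+c$ satisfies ${\cal F}_c[X]\ge X$, so $u(0)\le W-m$. In either case $g\ge1/3$ implies

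$$
\pi I/\xi\le u(0)/\xi\le2(W-m).
$$

By (2) this means $V\ge2m$, which is the first statement.

As $W\to m$, the Fermi sea has a width of order $(W-m)^{1/2}$. Since $K$ is bounded,

$$
u=\big[W-m-m\theta^2/2+O\big((W-m)^{3/2}\big)\big]_+ .
$$

For $g=1/N$ we have $\pi I=u(0)$ and $1/\xi=N-1$. Hence

$$
V=2m-(N-3)\pi I+O(I^{3/2}). \tag{17}
$$

For $N\ge4$ the curve leaves the threshold toward lower voltage, which is the second statement. At $N=3$ the remaining term is $-2(K*u)(0)$ with $K=-1/(2\pi\cosh\theta)$, so $I\propto(V-2m)^{2/3}$. For $P\ge2$ the kernel $w$ is smooth, and

$$
I\simeq\frac{2w(0)}{3\pi\sqrt m}\,(V-2m)^{3/2}. \tag{18}
$$

In this case the curve starts toward higher voltage, and can enter the gap only at a finite current.

*2. Large currents* - From now on $g\le1/3$. We compare $D$ with the solution $d$ of (15) that stays at a bounded distance from $me^\theta/2$. This solution is nonnegative and increasing. It describes a Fermi sea on a half-line $\theta<B$, a Wiener-Hopf problem of the kind solved in [8,15].

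The kernel factorizes as $1-\hat K(ip)=A(p)A(-p)$, with

$$
A(p)=\frac{\Gamma(1+\xi p/2)\,\Gamma(1/2+p/2)}{\sqrt{2\pi g}\;\Gamma(1+p/b)}\,e^{p\Delta},\qquad e^{2\Delta}=\frac{(1+\xi)^{1+\xi}}{\xi^\xi}.
$$

The factor $A$ is analytic and nonzero for ${\rm Re}\,p\ge0$, and tends to $1$ at infinity. The Laplace transform of $c-d$ in the variable $B-\theta$ is then

$$
\frac1{A(p)}\left[\frac W{A(0)\,p}-\frac{me^B}{2A(1)(p+1)}\right].
$$

The condition $d(B)=c$ requires $W/A(0)=me^B/2A(1)$. Summing the residues at $p=-lb$, $l=0,1,\dots$, we find

$$
d=gW\varphi(ze^{b\theta}),\qquad z=\Big(\frac{\kappa m}W\Big)^b,\qquad\kappa=\frac{\sqrt\pi\,\Gamma(3/2+\xi/2)}{2\,\Gamma(1+\xi/2)},
$$

$$
\varphi(t)=\sum_{l\ge1}\frac{(-1)^{l+1}\sqrt\pi\;t^l}{l!\,\Gamma(1-lg)\,\Gamma(3/2-l(1-g))},\qquad t<1 . \tag{19}
$$

The first coefficient is $a=\sqrt\pi/[\Gamma(1-g)\Gamma(1/2+g)]$. It is log-concave in $g$, equals $1$ at $g=0$ and $g=1/2$, and peaks at $g=1/4$. Thus $1\le a<1.2$.

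For $l\ge2$ the reflection formula bounds the modulus of the coefficient by

$$
\frac{\Gamma(l+1/2)}{\sqrt\pi\,l!}\,{\rm B}\big(1+lg,\;l(1-g)-\tfrac12\big)\le\frac38\cdot\frac65<\frac12 ,
$$

where ${\rm B}$ is the beta function. Hence $|\varphi(t)-at|\le t^2$ for $t\le1/2$.

Let a tilde mark the same quantities at a smaller potential $\tilde W$, related to $W$ by $c=\tilde c+\tilde d(0)$. This relation reads $W=\tilde W[1+\varphi(\tilde z)/2]$. We claim that

$$
d(\theta)+d(-\theta)\le D(\theta)\le\tilde d(\theta)+\tilde d(-\theta). \tag{20}
$$

For the left function $X$, the inequality $(x+y-c)_+\ge(x-c)_++(y-c)_+$, valid for $x,y\ge0$, gives ${\cal F}_c[X]\ge X$. For the right function, the smaller of its two terms is at most $\tilde d(0)$. So $(x+y-c)_+\le(x-\tilde c)_++(y-\tilde c)_+$, and ${\cal F}_c[X]\le X$. This proves (20).

Assume $\tilde z\le1/10$, so that $W\le1.065\,\tilde W$. With $t_\pm=ze^{\pm b\theta}$ we have, for all $\theta$,

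$$
gW\sum_\pm(at_\pm-7t_\pm^2)\le\min(D,c)\le g\tilde W\sum_\pm(a\tilde t_\pm+7\tilde t_\pm^2).
$$

Each bound follows from (20) when both of its arguments are at most $1/2$. If an argument exceeds $1/2$, the lower bound is negative and the upper bound exceeds $c$.

The moments of (8) are

$$
\chi_l=\int d\theta\,w\,e^{lb\theta}=\frac{P\sin(\pi lg/P)}{\sin\pi lg},\qquad1\le\chi_l\le\frac{\pi lg}{\sin\pi lg}\qquad(l=1,2).
$$

Integrating the bounds with the weight $w$ gives

$$
2gW(a\chi_1z-7\chi_2z^2)\le Q\le2g\tilde W(a\chi_1\tilde z+7\chi_2\tilde z^2). \tag{21}
$$

For small $z$ we have $\tilde W=W[1+O(z)]$. Therefore, uniformly in $g\le1/3$ and in $P$,

$$
\begin{aligned}
\pi I&=2gW\,[1-a\chi_1z+O(z^2)],\\
V&=2gW+2(1-g)\,a\chi_1Wz\,[1+O(z)].
\end{aligned} \tag{22}
$$

At high voltage the missing current $V/\pi-I$ is proportional to $|U(0)|V^{2g-1}$ and does not depend on $L$. In a long wire this replaces the perturbative law $U^2LV^{4g-2}$ of [2].

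*3. Strong repulsion* - Let $g\le1/10$ and choose $\tilde z=g$, that is, $\tilde W=\kappa m\,g^{-(1+\xi)/2}$. In this range

$$
\pi/4\le\kappa<0.815,\qquad g^{-\xi/2}<1.14,\qquad\chi_1<1.02,\qquad\chi_2<1.07 .
$$

It follows that $m<\tilde W<0.93\,m/\sqrt g$, so the state conducts. Equations (16) and (21) give

$$
V\le g\tilde W\,[\,2.13+2(1.2\cdot1.02+0.7\cdot1.07)\,]<5.7\sqrt g\,m .
$$

This is the third statement.

Now put $W=ym/\sqrt g$ and let $g\to0$. Then $a\to1$, $\chi_1\to1$ and $\kappa\to\pi/4$. Uniformly on compact intervals of $y>0$, Eq. (22) gives

$$
\frac{\pi I}{\sqrt g\,m}\to2y,\qquad\frac V{\sqrt g\,m}\to2y+\frac{\pi^2}{8y}. \tag{23}
$$

The last expression has the minimum $\pi$, at $y=\pi/4$.

No other range of $W$ gives a lower voltage. For large $y$, Eq. (16) gives $V\ge2y\sqrt g\,m$. For small $y$, fix a small number $z_1$ independent of $g$. If $z\le z_1$, then (21) and $z\ge(\kappa m/W)^2$ give $V\ge{\rm const}\,\sqrt g\,m/y$. If $z>z_1$, then convexity and (20) give $D\ge D(0)\ge2gW\varphi(z_1)$, so $V\ge{\rm const}\,W\ge{\rm const}\,m$. Eliminating $y$ from (23) now yields (12).

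At a fixed $V/m$ inside the gap, Eq. (22) also shows that the upper branch tends to $I=V/\pi$ as $g\to0$. All these estimates are uniform in $P$. They extend to irrational $g$ if, as is customary [12,13], these are defined as limits of rationals. Then $w=1/[2\xi\cosh^2(\theta/\xi)]$.

*4. A classical check* - The coefficient in (12) can be tested without the Bethe ansatz. At small $g$ the field obeys $\partial_t^2\Phi-\partial_x^2\Phi+\omega_p^2\sin\Phi=0$, with $\omega_p(x)=\pi gM(x)$. Take a symmetric profile, and let $\Phi$ slide at the frequency $\omega=2\pi I\gg\omega_p$. The sliding pumps waves at half this frequency:

$$
\Phi=\omega t+\psi(x)+{\rm Re}\big[A_Re^{i\omega(t-x)/2}+A_Le^{i\omega(t+x)/2}\big].
$$

The resonant terms give $A_R'=i\gamma e^{i\psi}A_L^*$ and $A_L'=-i\gamma e^{i\psi}A_R^*$, with $\gamma=\omega_p^2/2\omega$. So $A_0^2=|A_R|^2+|A_L|^2$ is constant.

Define $Z=(|A_R|^2-|A_L|^2)/A_0^2$ and $S=2A_RA_Le^{-i\psi}/A_0^2$. The mean energy flux vanishes by symmetry, which gives $\psi'=\lambda Z$ with $\lambda=\omega A_0^2/8$. Then

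$$
Z'=2\gamma\,{\rm Im}\,S,\qquad S'=-iZ(2\gamma+\lambda S).
$$

There are no incoming waves, so $Z$ must go from $-1$ to $+1$. It follows adiabatically the fixed points $Z=\mp(1-4\gamma^2/\lambda^2)^{1/2}$. These join at the top of the barrier when $\lambda=2\gamma(0)$, that is, when $A_0^2=8\omega_p^2(0)/\omega^2$.

The two outgoing waves of this solution carry the power $A_0^2\omega^2/32\pi g=\pi gm^2/4$. Equating it to $I(V-\pi I)$ gives $V=\pi I+\pi gm^2/4I$, which coincides with (23).

Finally we comment on stability. A slow disturbance is reflected at a contact with the amplitude $r=(1-g)/(1+g)$. In a quasistatic treatment one round trip maps

$$
W\to(1+r)V/2-r\,[\,W-\pi I(W)/g\,].
$$

Its fixed points are the solutions of (2). Since $u$, and hence $I$, increases with $W$, a fixed point attracts when $dV/dW>0$ and repels when $dV/dW<0$. By this criterion the insulating state and the upper branch of (12) are stable, and the lower branch is not. One then expects the current to switch on near $2m$ and off at $V_r$. We have not carried out a full dynamical stability analysis or calculated the switching rates at finite $L$.

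In summary, we have obtained the current of a long half-filled wire between Fermi liquid reservoirs at all voltages and temperatures, without the restriction to $g=1/2$. The value of $g$ matters qualitatively. It sets the threshold exponent and the prefactor of the activated conductance. At strong repulsion it allows nearly ballistic transport down to a fraction $\pi\sqrt g/2$ of the Mott-Hubbard gap.

## References

[1] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); V. V. Ponomarenko, *ibid.* **52**, R8666 (1995); I. Safi and H. J. Schulz, *ibid.* **52**, R17040 (1995).

[2] V. V. Ponomarenko, *Umklapp scattering in transport through a 1D wire of finite length*, cond-mat/9907072.

[3] V. V. Ponomarenko and N. Nagaosa, cond-mat/9701192 and cond-mat/9711167. See also O. A. Starykh and D. L. Maslov, cond-mat/9709013.

[4] V. V. Ponomarenko and N. Nagaosa, cond-mat/9806136.

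[5] M. Garst, D. S. Novikov, A. Stern and L. I. Glazman, arXiv:0708.0545.

[6] F. Heidrich-Meisner *et al.*, arXiv:1008.0101.

[7] R. Egger and H. Grabert, Phys. Rev. B **58**, 10761 (1998); R. Egger, H. Grabert, A. Koutouza, H. Saleur and F. Siano, cond-mat/0002290.

[8] P. Fendley, A. W. W. Ludwig and H. Saleur, cond-mat/9503172.

[9] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

[10] A. Bastianello, V. Alba and J.-S. Caux, arXiv:1906.01654; A. Bastianello, arXiv:2310.04493.

[11] B. Bertini, L. Piroli and M. Kormos, arXiv:1904.02696.

[12] B. C. Nagy, G. Takács and M. Kormos, arXiv:2312.03909.

[13] M. Collura, A. De Luca and J. Viti, arXiv:1707.06218.

[14] F. Hübner, arXiv:2307.00551.

[15] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).
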